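\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pa}{pa}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}

\title{A Short Proof of Multi-Trek Separation\\ in Linear Structural Equation Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multi-trek separation theorem of Robeva and Seby describes, in terms of the causal graph, which
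subdeterminants of the $k$-th cumulant tensor vanish on a linear structural equation model. We give a short
proof that uses neither the Cauchy--Binet formula nor the Lindstr\"om--Gessel--Viennot lemma. Pebbles are moved
up the graph while a determinant is kept nonzero, and their routes form the required treks. For even $k$ we
obtain the theorem exactly as stated. For odd $k$ the original statement is false, as Wang observed for $k=3$,
and the same proof gives the correct necessary and sufficient condition. The argument also covers hidden
variables.
\end{abstract}

\noindent{\small Keywords: graphical models, trek separation, higher-order cumulants, hyperdeterminants.\\
MSC2020 Subject Classification: 62R01, 62H22.}

\section{Introduction}\label{sec:intro}

To learn a causal graph from observational data, one needs to know which traces the graph leaves in the
distribution. In the \emph{linear structural equation model} of a directed acyclic graph (DAG)
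$G=(V,\mathcal D)$, the variables satisfy
\begin{equation}\label{eq:sem}
X_v=\sum_{u\in\pa(v)}\lambda_{uv}X_u+\varepsilon_v,\qquad v\in V,
\end{equation}
with independent noise terms $\varepsilon_v$. Many of these traces are then vanishing determinants.

For the covariance matrix, Sullivant, Talaska and Draisma~\cite{STD} showed that a minor vanishes on the model
exactly when all systems of treks joining its rows to its columns have a sided intersection. Non-Gaussian noise
reveals more of the graph~\cite{Shimizu}, which makes higher cumulants worth studying. Robeva and
Seby~\cite[Theorem~18]{RS} stated the analogous criterion for the cumulant tensor of any order $k$, with
$k$-treks in place of treks and Cayley's combinatorial hyperdeterminant in place of the determinant.

The proofs known to us, for $k=2$ \cite{STD,Drton} and for general $k$ \cite{RS}, follow one plan. They expand
the determinant over sets of vertices by the Cauchy--Binet formula, evaluate the resulting minors by the
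Lindstr\"om--Gessel--Viennot lemma~\cite{Lindstrom,GV}, and show that the summands do not cancel. For $k>2$, a
tensor version of the Cauchy--Binet formula has to be proved first.

In this paper we do without that expansion. If the determinant is nonzero, we substitute~\eqref{eq:sem} into
it one variable at a time, always keeping a single nonzero term. The choices made trace out paths, and two paths
on one side cannot meet, because a determinant with two equal slices is zero. Conversely, given a trek system, we
keep only the noise at its tops, and the determinant becomes a product of $k$ nonzero polynomials. No result
about paths and determinants is assumed.

The statement itself needs a correction. When $k$ is odd, the hyperdeterminant used in~\cite{RS} is symmetric,
not alternating, in its first direction, and their theorem fails. This is due to
Wang~\cite[Section~4.3]{Wang}, who gives a counterexample for $k=3$ and notes that it depends on which set is
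listed first. Our Theorem~\ref{thm:main} is the theorem of Robeva and Seby for every even $k$. For every odd $k$
it gives the exact criterion, in which intersections on the first side are ignored.
Example~\ref{ex:odd} shows that the change is needed for all odd $k$, and Corollary~\ref{cor:odd} shows that the
original combinatorial condition is detected by the cumulants of order $k+1$.

Several ingredients are borrowed. Moving pebbles in topological order is how Fortune, Hopcroft and
Wyllie~\cite{FHW} find disjoint paths in a DAG, and preserving linear independence during such a sweep is
familiar from network coding~\cite{Jaggi}. Lemma~\ref{lem:slices} is classical (see~\cite{Luque} for
background), and Lemma~\ref{lem:product} is an elementary square case of the product identities for
hyperdeterminants (compare~\cite{Barvinok}). Testing a minor by switching off all edges outside a path system is
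also standard. Our contribution is to run the sweep on the cumulant determinant itself.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:dag} states and proves the theorem for DAGs,
Section~\ref{sec:hidden} treats hidden variables, and Section~\ref{sec:conclusion} concludes. Results
of~\cite{RS} are numbered as in its arXiv version.

\section{Background}\label{sec:background}

\subsection{Linear structural equation models}

Write $[n]=\{1,\dots,n\}$. Let $G=(V,\mathcal D)$ be a DAG on $V=[p]$, labeled so that $u<v$ for every edge
$u\to v$, and let $\pa(v)$ be the set of parents of $v$. Let $\R^{\mathcal D}$ be the space of matrices
$\Lambda=(\lambda_{uv})$ with $\lambda_{uv}=0$ unless $u\to v$ is an edge. Denote the standard basis of $\R^p$
by $e_1,\dots,e_p$, and put
\[
x_v=(I-\Lambda)^{-1}e_v .
\]
The solution of~\eqref{eq:sem} is $X_v=\langle x_v,\varepsilon\rangle$. The identity
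$(I-\Lambda)^{-1}=I+(I-\Lambda)^{-1}\Lambda$ is the structural equation in vector form:
\begin{equation}\label{eq:rec}
x_v=e_v+\sum_{u\in\pa(v)}\lambda_{uv}\,x_u .
\end{equation}
Since $(I-\Lambda)^{-1}=I+\Lambda+\dots+\Lambda^{p-1}$, the number $\langle e_u,x_v\rangle$ is the sum, over the
directed paths from $u$ to $v$, of the products of their edge coefficients. A single vertex counts as a path.

\subsection{Cumulants of linear structural equation models}

Fix $k\ge2$, and let $\E^{(k)}$ and $\C^{(k)}$ be the $k$-th cumulant tensors of $\varepsilon$ and $X$. We view
$\E^{(k)}$ as the $k$-linear form on $\R^p$ with
$\E^{(k)}(e_{v_1},\dots,e_{v_k})=\E^{(k)}_{v_1,\dots,v_k}$. Cumulants are multilinear, so
\begin{equation}\label{eq:cum}
\C^{(k)}_{v_1,\dots,v_k}=\E^{(k)}(x_{v_1},\dots,x_{v_k}).
\end{equation}
Independent noise makes $\E^{(k)}$ \emph{diagonal}: its entry at $(v_1,\dots,v_k)$ is zero unless
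$v_1=\dots=v_k$.

\begin{definition}[{\cite[Definition~4]{RS}}]
The model $\M^{(k)}(G)$ is the set of tensors~\eqref{eq:cum} with $\Lambda\in\R^{\mathcal D}$ and $\E^{(k)}$
diagonal. For $k=2$ the entries of $\E^{(k)}$ are required to be nonnegative.
\end{definition}

\section{Multi-trek separation for directed acyclic graphs}\label{sec:dag}

We first recall the objects on the two sides of the criterion, following~\cite{RS}.

\subsection{Multi-trek systems and determinants}

\begin{definition}
A \emph{$k$-trek} is a $k$-tuple of directed paths with a common source, its \emph{top}. Let
$S_1,\dots,S_k\subseteq V$ have $n$ elements each. A \emph{$k$-trek system} between them consists of $n$
$k$-treks $(P_{1a},\dots,P_{ka})$, $a\in[n]$, such that for each $i$ the sinks of $P_{i1},\dots,P_{in}$ are the
elements of $S_i$. The system \emph{intersects on side $i$} if two of $P_{i1},\dots,P_{in}$ share a vertex. It
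has a \emph{sided intersection} if this happens for some $i$.
\end{definition}

\begin{definition}
The \emph{determinant} of an $n\times\dots\times n$ tensor $T$ of order $k$ is
\begin{equation}\label{eq:det}
\det T=\sum_{\sigma_2,\dots,\sigma_k\in\mathfrak S_n}\sign(\sigma_2)\cdots\sign(\sigma_k)
\prod_{b=1}^n T_{b,\sigma_2(b),\dots,\sigma_k(b)} .
\end{equation}
A \emph{slice} of $T$ on side $i$ is obtained by fixing the $i$-th index. We call side $i$ \emph{alternating}
if $i\ge2$ or $k$ is even.
\end{definition}

\begin{lemma}\label{lem:slices}
The determinant is linear in each slice. Swapping two slices on side $i$ changes its sign if side $i$ is
alternating, and leaves it unchanged otherwise.
\end{lemma}

\begin{proof}
Each term of~\eqref{eq:det} has exactly one factor from each slice. A swap on side $i\ge2$ composes $\sigma_i$
with a transposition. A swap on side $1$ does so to each of $\sigma_2,\dots,\sigma_k$, which gives the factor
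$(-1)^{k-1}$.
\end{proof}

To form the subtensor $\C^{(k)}_{S_1,\dots,S_k}$, we list each $S_i$ as $s_{i1},\dots,s_{in}$. By
Lemma~\ref{lem:slices}, the choice of these orderings affects only the sign of its determinant.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $G$ be a DAG, let $k\ge2$, and let $S_1,\dots,S_k\subseteq V$ have $n$ elements each. Then
\[
\det\C^{(k)}_{S_1,\dots,S_k}=0\quad\text{for all }\C^{(k)}\in\M^{(k)}(G)
\]
if and only if every $k$-trek system between $S_1,\dots,S_k$ intersects on an alternating side. For even $k$,
this means that every system has a sided intersection. For odd $k$, it means that every system intersects on one
of the sides $2,\dots,k$.
\end{theorem}

The proof needs one calculation. Here $\per$ denotes the permanent.

\begin{lemma}\label{lem:product}
Let $A_1,\dots,A_k$ be $n\times n$ matrices, and let
$T_{b_1,\dots,b_k}=\sum_{a=1}^n(A_1)_{ab_1}\cdots(A_k)_{ab_k}$. Then
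\[
\det T=d(A_1)\,\det A_2\cdots\det A_k,
\]
where $d=\det$ for even $k$ and $d=\per$ for odd $k$.
\end{lemma}

\begin{proof}
Multiplying out the product in~\eqref{eq:det} and summing over each $\sigma_i$ gives
\[
\det T=\sum_{\rho:[n]\to[n]}\ \prod_{b=1}^n(A_1)_{\rho(b),b}\ \prod_{i=2}^k
\det\big((A_i)_{\rho(b),c}\big)_{b,c\in[n]} .
\]
The $i$-th determinant on the right is $\sign(\rho)\det A_i$ if $\rho$ is a permutation, and zero otherwise.
Finally, $\sum_{\rho\in\mathfrak S_n}\sign(\rho)^{k-1}\prod_b(A_1)_{\rho(b),b}=d(A_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the determinant is nonzero somewhere on the model if and only if some system intersects on no
alternating side.

\medskip\noindent\emph{Step 1: from a nonzero determinant to a system.}
Fix $\Lambda$ and $\E^{(k)}$ for which the determinant is nonzero. For vectors $y_{ia}\in\R^p$, where $i\in[k]$
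and $a\in[n]$, put
\[
\Delta=\det\big(\E^{(k)}(y_{1a_1},\dots,y_{ka_k})\big)_{a_1,\dots,a_k\in[n]} .
\]
By Lemma~\ref{lem:slices}, $\Delta$ is linear in each $y_{ia}$, and it vanishes if two vectors on the same
alternating side are equal.

For each $(i,a)$, place a pebble on $s_{ia}$ carrying the vector $y_{ia}=x_{s_{ia}}$. Then $\Delta\ne0$
by~\eqref{eq:cum}. Visit the vertices in the order $v=p,p-1,\dots,1$, and treat the pebbles on $v$ one at a
time. Each of them carries $x_v$. By~\eqref{eq:rec} and linearity, at least one of the following moves keeps
$\Delta\ne0$, and we make such a move:
\begin{itemize}
\item leave the pebble on $v$ for good, and replace its vector by $e_v$;
\item slide the pebble to some parent $u$ of $v$, which is yet to be visited, and replace its vector by $x_u$.
\end{itemize}
At the end, pebble $(i,a)$ rests on a vertex $r_{ia}$ and carries $e_{r_{ia}}$. Its route, read backwards, is a
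directed path $P_{ia}$ from $r_{ia}$ to $s_{ia}$.

The paths on an alternating side are disjoint. Indeed, if two of them contained $v$, then both pebbles carried
$x_v$ when the visit to $v$ began, and $\Delta$ would have been zero.

The final value of $\Delta$ is $\det\big(\E^{(k)}_{r_{1a_1},\dots,r_{ka_k}}\big)$, and one of its terms must be
nonzero. So there are permutations $\sigma_2,\dots,\sigma_k$ with
\begin{equation}\label{eq:glue}
\E^{(k)}_{r_{1a},\,r_{2\sigma_2(a)},\,\dots,\,r_{k\sigma_k(a)}}\ne0\qquad\text{for all }a\in[n].
\end{equation}
As $\E^{(k)}$ is diagonal, each $(P_{1a},P_{2\sigma_2(a)},\dots,P_{k\sigma_k(a)})$ is a $k$-trek. These $n$
treks form the required system.

\medskip\noindent\emph{Step 2: from a system to a nonzero determinant.}
Let the treks $(P_{1a},\dots,P_{ka})$, with tops $t_a$, form a system that intersects on no alternating side.
Order each $S_i$ so that $P_{ia}$ ends at $s_{ia}$. Put $w_a=e_{t_a}$ and choose
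$\E^{(k)}=\sum_{a=1}^n w_a^{\otimes k}$, which is diagonal and nonnegative. By~\eqref{eq:cum} and
Lemma~\ref{lem:product},
\begin{equation}\label{eq:factor}
\det\C^{(k)}_{S_1,\dots,S_k}=d(A_1)\,\det A_2\cdots\det A_k,
\qquad\text{where }(A_i)_{ab}=\langle w_a,x_{s_{ib}}\rangle .
\end{equation}
The factors are real polynomials in $\Lambda$, so it suffices to show that none of them is the zero polynomial.
For the $i$-th factor, set $\lambda_{uv}=1$ on the edges of $P_{i1},\dots,P_{in}$ and $\lambda_{uv}=0$ on all
other edges. Then $(A_i)_{ab}$ counts the paths from $t_a$ to $s_{ib}$ along the retained edges. If side $i$ is
alternating, its paths are disjoint, so $A_i=I$ and the factor equals $1$. Otherwise the factor is $\per A_1$,
which is positive because $A_1$ is nonnegative with positive diagonal.
\end{proof}

\begin{example}\label{ex:odd}
For odd $k$, the words ``intersects on an alternating side'' cannot be replaced by ``has a sided
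intersection.'' Let $G$ be the chain $1\to2\to3$, and let $S_1=\{2,3\}$ and $S_2=\dots=S_k=\{1,2\}$. Every trek
between these sets has its top in $\{1,2\}$, so its first path contains the vertex $2$. Thus every system
intersects on side $1$. Now take $\lambda_{12}=\lambda_{23}=1$ and $\E^{(k)}=e_1^{\otimes k}+e_2^{\otimes k}$.
Lemma~\ref{lem:product} gives
\[
\det\C^{(k)}_{S_1,\dots,S_k}
=\per\begin{pmatrix}1&1\\1&1\end{pmatrix}\cdot
\left(\det\begin{pmatrix}1&1\\0&1\end{pmatrix}\right)^{k-1}=2\ne0 .
\]
\end{example}

The original condition nevertheless has a determinantal test when $k$ is odd.

\begin{corollary}\label{cor:odd}
Let $k$ be odd. Every $k$-trek system between $S_1,\dots,S_k$ has a sided intersection if and only if
$\det\C^{(k+1)}_{S_1,\dots,S_k,S_k}=0$ for all $\C^{(k+1)}\in\M^{(k+1)}(G)$.
\end{corollary}

\begin{proof}
A system without sided intersection exists between $S_1,\dots,S_k$ exactly when one exists between
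$S_1,\dots,S_k,S_k$: repeat, or delete, the last path of every trek. Apply Theorem~\ref{thm:main} with the even
order $k+1$.
\end{proof}

\begin{remark}
In~\cite{RS}, the tensor Cauchy--Binet formula is proved on the second side and then applied on all $k$ sides.
It fails on the first side when $k$ is odd. Only one implication of their theorem is affected: by
Theorem~\ref{thm:main}, vanishing of the determinant on the model forces every system to have a sided
intersection, for all $k$.
\end{remark}

\section{Hidden variables}\label{sec:hidden}

Hidden common causes are recorded in~\cite{RS} by a \emph{mixed graph} $G=(V,\mathcal D,\mathcal H)$. Here
$(V,\mathcal D)$ is a DAG and $\mathcal H$ is a family of subsets of $V$, the \emph{multidirected edges}.

\begin{definition}
Call a $k$-tuple of vertices \emph{admissible} if its entries are all equal or all lie in one multidirected
edge. A \emph{$k$-trek} in $G$ is a $k$-tuple of directed paths whose sources form an admissible tuple. Systems
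and their intersections are defined as before. The model $\M^{(k)}(G)$ is the set of tensors~\eqref{eq:cum} with
$\Lambda\in\R^{\mathcal D}$ and $\E^{(k)}$ a $k$-th cumulant tensor that vanishes at all inadmissible tuples.
\end{definition}

For even $k$, the next statement is~\cite[Theorem~32]{RS}. For odd $k$, it is the corrected form of that
theorem.

\begin{theorem}\label{thm:hidden}
Theorem~\ref{thm:main} holds for mixed graphs.
\end{theorem}

\begin{proof}
Step 1 is unchanged, since~\eqref{eq:glue} says that the sources of the paths grouped together form an
admissible tuple.

In Step 2, let $t_{ia}$ be the source of $P_{ia}$. Take for $w_a$ a vector with free entries at the vertices
$t_{1a},\dots,t_{ka}$ and zeros elsewhere. Then $\E^{(k)}=\sum_a w_a^{\otimes k}$ vanishes at all inadmissible
tuples. It is the $k$-th cumulant tensor of $\sum_a Z_aw_a$, where the $Z_a$ are independent centered Poisson
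variables of variance $1$. The factors in~\eqref{eq:factor} are now polynomials in $\Lambda$ and the free
entries. To see that the $i$-th one is nonzero, set $w_a=e_{t_{ia}}$ for all $a$ and specialize $\Lambda$ as
before.
\end{proof}

\begin{remark}
This proof uses one hidden variable for each trek. The reduction in~\cite{RS}, which uses one for each
multidirected edge, can create new vanishing determinants. For example, let $\mathcal D=\emptyset$ and let
$\{1,2,3,4\}$ be the only multidirected edge. Then $\det\C^{(2)}_{\{1,2\},\{3,4\}}$ does not vanish on
$\M^{(2)}(G)$, but it does once the edge is replaced by a single hidden parent.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Multi-trek separation follows from the structural equations and the basic properties of a determinant.
Linearity lets each pebble move, and alternation keeps the pebbles on one side apart. This proves the criterion
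of Robeva and Seby for even orders and its corrected form for odd orders, with or without hidden variables.

Step 1 uses nothing about the noise tensor except its support, so it applies to moment tensors too. Step 2
relies on the freedom to choose that tensor, and we make no claim about the converse for moments, which is the
subject of~\cite[Section~5]{RS}.

\end{document}
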